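\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mb}[1]{\overline{M_{0,#1}}}

\title[Real Hassett spaces with arbitrary weights]{Fundamental groups and asphericity of real Hassett spaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levinson and Liu found a presentation of the $S_n$-equivariant fundamental group of the real Hassett space $\Mb{\cA}(\R)$ for $\cA=(1/a,\ldots,1/a,1)$. They left open the problems of presenting the ordinary fundamental group and of treating other weights.

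We give a presentation of $\pi_1(\Mb{\cA}(\R))$ for every weight vector. The least number of generators of this group is the Picard number of $\Mb{\cA}$. The group acts properly and cocompactly on a CAT(0) cube complex and is virtually compact special. The space is aspherical if and only if every minimal set of marked points of weight greater than $1$ has at most three elements. For the weights of Levinson and Liu with $a\ge3$, we obtain a closed-form presentation with the fewest possible generators and relations.

The main step is to cut the moduli space along a subfamily of its boundary divisors, selected by the weights, that has normal crossings and simply connected complementary regions.
\end{abstract}

\maketitle

\section{Introduction}

The real locus of the moduli space $\Mb{n+1}$ of stable rational curves is a closed manifold whose fundamental group is the \textbf{pure cactus group} $PJ_n$. Its $S_n$-equivariant fundamental group is the \textbf{cactus group} $J_n$, which is generated by involutions $s_{p,q}$ that reverse intervals of marked points \cite{DJS03,HK}. Davis, Januszkiewicz and Scott \cite{DJS98} showed that this manifold is a nonpositively curved cube complex, and hence aspherical. Mostovoy \cite{Mos} proved that $PJ_n$ is residually nilpotent, and Genevois \cite{Gen} that it is virtually compact special. Normal generators of $PJ_n$ are given in \cite{EHKR}, and presentations of $PJ_4$ in \cite{BCL,HI}.

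Hassett \cite{Has} constructed a smooth compactification $\Mb{\cA}$ for each vector $\cA$ of rational weights in $(0,1]$ with sum greater than $2$. In it, marked points of total weight at most $1$ may coincide. Levinson and Liu \cite[Theorem 1.1]{LL} considered $\cA(a)=(1/a,\ldots,1/a,1)$ and presented the equivariant fundamental group $J_n^a$ by cactus and braid relations. They asked for presentations of the ordinary fundamental groups $PJ_n^a$. They also remarked that their cell decomposition exists whenever one weight equals $1$, but that they could not extract a useful description of the fundamental group from it without symmetry.

Some other cases have been studied. The theory of \cite{DJS03} produces CAT(0) groups from blow-ups that are invariant under a reflection group. When the total weight is close to $2$, the real Hassett spaces include the planar polygon spaces modulo reflection. Sch\"utz \cite{Sch} computed fundamental groups for families of polygon spaces, and Daundkar and Deshpande \cite{DD} studied their asphericity.

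In this paper we treat all weight vectors, with no symmetry and without assuming that some weight equals $1$.

\subsection{Statement of Results}

Let $n\ge3$. We label the marked points by $[n]^*=[n]\cup\{*\}$, where $*$ denotes a point of largest weight, and put
\[
M=\Mb{\cA}(\R),\qquad \Gamma=\pi_1(M).
\]
A subset of $[n]^*$ is \emph{light} if its weight is at most $1$, and \emph{heavy} otherwise. Complements are taken in $[n]^*$, so the complement of a light set is heavy. We often omit the braces around a singleton.

Let $G$ be the graph on $[n]$ in which $ij$ is an edge when
\begin{equation}\label{eq:G}
a_i+a_j+\min(a_i,a_j)>1.
\end{equation}
A \emph{block} is a subset of $[n]$ that is either a light edge of $G$ or a heavy set with heavy complement. For a block $S$, put
\[
N(S)=\{j\in[n]\setminus S: S\cup j\text{ is heavy}\}.
\]
A point $i\in[n]$ is \emph{mobile} if $\{i,*\}$ is light. Let $\cW$ be the set of all blocks and mobile points.

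Picture the marked points on a line, with $x_*=\infty$. There are three kinds of \emph{moves}, and each move has a \emph{support}.
\begin{itemize}
\item A move $(S,\lambda)$ has support a block $S$ and reverses the points of $S$. The function $\lambda:N(S)\to\{\pm\}$ records which points lie to the left ($-$) and to the right ($+$) of $S$.
\item A move $(i,\varepsilon)$ has support a mobile point $i$. It sends $x_i$ out through $\varepsilon\infty$, where $\varepsilon=\pm$, and back in from the other side.
\item The move $r$, which is its own support, reflects the line.
\end{itemize}
Let $\omega$ be an acyclic orientation of $G$. The move $(S,\lambda)$ is \emph{available} at $\omega$ if some linear order on $[n]$ extending $\omega$ has $S$ as an interval, with $N(S)$ placed according to $\lambda$. The move $(i,-)$, respectively $(i,+)$, is available if some such order begins, respectively ends, with $i$. The move $r$ is always available. Each support acts on orientations and on moves by changing signs, and two moves are \emph{compatible} if they can be performed simultaneously. The explicit rules are Definitions~\ref{def:action} and~\ref{def:compatible}.

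\begin{thm}\label{thm:presentation}
Let $\cA$ be any weight vector. Let $\cJ_\cA$ be the groupoid whose objects are the acyclic orientations of $G$, with a generator $[\omega,F]:\omega\to W\omega$ for each move $F$ with support $W$ available at $\omega$, and with the relations
\begin{enumerate}
\item $[\omega,F]\,[W\omega,WF]=1$;
\item $[\omega,F]\,[W\omega,WF']=[\omega,F']\,[W'\omega,W'F]$, for compatible moves $F,F'$ available at $\omega$ with supports $W,W'$.
\end{enumerate}
Then $\cJ_\cA$ is connected, and its vertex group at any object $\omega_0$ is $\Gamma$. Thus $\Gamma$ is presented by these generators and relations, with the generators in a spanning tree set equal to $1$. Two words that are equal in $\cJ_\cA$ can be brought to a common word without increasing their lengths.

If $\Sigma\subseteq S_n$ is a subgroup preserving the weights, then $\pi_1^\Sigma(M)$ is the group of pairs $(g,\gamma)$ with $g\in\Sigma$ and $\gamma:\omega_0\to g\omega_0$ in $\cJ_\cA$.
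\end{thm}

When all weights are $1$, the graph $G$ is complete and these are the cactus relations. When $a_1,\ldots,a_n\le1/3$, there is only one object. The theorem of Levinson and Liu is the case $\cA=\cA(a)$ and $\Sigma=S_n$; see Remark~\ref{rmk:LL}.

We also determine how many generators are needed.

\begin{thm}\label{thm:rank}
Let $\ell$ be the number of light subsets of $[n]^*$ with at least three elements. The least number of generators of $\Gamma$ is
\[
d(\cA)=2^n-1-\binom{n+1}{2}-\ell .
\]
\end{thm}

This is the Picard number of $\Mb{\cA}$, because $\Mb{n+1}$ has Picard number $2^n-1-\binom{n+1}2$ \cite{Keel} and the reduction map contracts exactly $\ell$ divisors. For the groups $PJ_n^a$ we can minimize the number of relations as well.

\begin{thm}\label{thm:pure}
Let $3\le a\le n-1$. The group $PJ_n^a$ has generators $t_S$, for $S\subseteq[n]$ with $|S|>a$, and defining relations
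\begin{enumerate}
\item $t_S^2=1$;
\item $[\,t_S,\ t_{S\cup T}\,t_T\,t_{S\cup T}\,]=1$, once for each unordered pair of disjoint sets $S,T$;
\item $[\,t_S,\ t_{S\cup j}\,t_U\,t_{U\setminus j}\,]=1$, for $S\subset U$ with $|U\setminus S|\ge2$, where $j=\min(U\setminus S)$.
\end{enumerate}
No presentation of $PJ_n^a$ has fewer generators or fewer relations.
\end{thm}

The boundary of a Hassett space need not have normal crossings. This is the source of the permutahedra and braid relations in \cite{LL}. We keep only the boundary divisors indexed by $\cW$. The inequality \eqref{eq:G} keeps few enough divisors that they cross normally, and enough that the complementary regions are simply connected. The dual complex is then cubical, and it can be completed to a nonpositively curved complex without changing its $2$-skeleton. Write $\Phi(\Gamma)$ for the subgroup generated by all squares.

\begin{thm}\label{thm:cube}
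For every $\cA$, the group $\Gamma$ acts properly and cocompactly on a CAT(0) cube complex, and its finite subgroups are elementary abelian $2$-groups. The finite-index subgroup $\Phi(\Phi(\Gamma))$ is the fundamental group of a compact special cube complex. In particular, $\Gamma$ is linear over $\Z$ and residually a finite $2$-group.
\end{thm}

The same complex locates the first nonzero higher homotopy group of $M$.

\begin{thm}\label{thm:aspherical}
Among the inclusion-minimal heavy subsets of $[n]^*$ with at least four elements, let $k$ be the least cardinality, with $k=\infty$ if there are none. Then $\pi_i(M)=0$ for $2\le i\le k-3$, and $\pi_{k-2}(M)\ne0$ if $k$ is finite. The following are equivalent:
\begin{enumerate}
\item $M$ is aspherical;
\item $\Gamma$ is torsion-free;
\item every minimal heavy set has at most three elements.
\end{enumerate}
\end{thm}

For example, the real heavy/light spaces with at least two heavy points are aspherical. For $\cA(a)$ with $a\ge3$, the first nonzero higher homotopy group is $\pi_{a-1}$.

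\begin{rmk}
The presentation in Theorem~\ref{thm:presentation} is usually not minimal. We determine the least number of relations only in the setting of Theorem~\ref{thm:pure}.
\end{rmk}

Section~\ref{sec:setup} contains definitions and background. In Section~\ref{sec:dual} we build the cube complex and prove Theorems~\ref{thm:presentation} and~\ref{thm:aspherical}. Sections~\ref{sec:special}, \ref{sec:rank} and~\ref{sec:pure} contain the proofs of Theorems~\ref{thm:cube}, \ref{thm:rank} and~\ref{thm:pure}.

\section{Setup and Background}\label{sec:setup}

\subsection{Blocks and moves}

\begin{lem}\label{lem:weights}
\begin{enumerate}
\item Let $P$ be an edge of $G$ and let $l\in[n]^*\setminus P$. If $P\cup l$ is light, then $a_l<a_p$ for both $p\in P$. Hence a light set contains at most one edge, and none if it contains $*$.
\item A heavy subset of $[n]$ with at most three elements contains an edge.
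\item Let $S$ be a block, $i\in S$ and $j\in[n]\setminus S$. If $a_j\ge a_i$, or if $ij$ is an edge, then $j\in N(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of (1) is immediate from \eqref{eq:G}. If a light set contained edges $P\ne P'$, an element of $P\setminus P'$ and an element of $P'\setminus P$ would each be lighter than the other. For (2), take the two heaviest elements. Part (3) is clear when $S$ is heavy, and follows from (1) otherwise.
\end{proof}

\begin{defn}\label{def:action}
The supports act as follows on all orientations of $G$, acyclic or not, and on all moves.
\begin{itemize}
\item A block $U$ reverses the edges contained in $U$. In a move $(S,\lambda)$ it negates $\lambda(j)$ whenever $S\cup j\subseteq U$.
\item A mobile point $i$ reverses the edges containing $i$, negates $\lambda(i)$ wherever it is defined, and exchanges $(i,+)$ with $(i,-)$.
\item The reflection $r$ reverses all edges and negates all signs.
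\end{itemize}
Nothing else is changed. These operations are commuting involutions. In particular the vector space $\F^\cW$, with basis $(e_W)$, acts on orientations and on moves.
\end{defn}

\begin{defn}\label{def:compatible}
Two distinct elements of $\cW$ \emph{meet} if they are nested or disjoint blocks, or a block and a mobile point outside it, or mobile points $i,j$ with $\{i,j,*\}$ light. Distinct elements that do not meet are said to \emph{clash}.

The move $r$ is compatible with every other move. Two moves with supports in $\cW$ are \emph{compatible} if their supports meet and the applicable conditions below hold.
\begin{enumerate}
\item[(C1)] For $(S,\lambda)$ and $(i,\varepsilon)$ with $i\in N(S)$, we have $\lambda(i)=\varepsilon$.
\item[(C2)] For $(S,\lambda)$ and $(S',\lambda')$ with $S'\subsetneq S$, we have $\lambda'=\lambda$ on $N(S')\setminus S$.
\item[(C3)] For $(S,\lambda)$ and $(S',\lambda')$ with $S\cap S'=\varnothing$, there is a sign $\delta$ such that $\lambda=\delta$ on $N(S)\cap S'$ and $\lambda'=-\delta$ on $N(S')\cap S$.
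\item[(C4)] In the situation of (C3), no $i\in N(S)\cap N(S')$ has $\lambda(i)=-\delta$ and $\lambda'(i)=\delta$.
\end{enumerate}
\end{defn}

By Lemma~\ref{lem:weights}(3), one of the sets $N(S)\cap S'$ and $N(S')\cap S$ is nonempty, so $\delta$ is unique. It is the side of $S$ on which $S'$ lies. Condition (C4) forbids a cycle such as $i<S<S'<i$.

\begin{exmp}
For $\cA=(\frac1{10},\frac3{10},\frac25,\frac25,1)$, the space $M$ is a Klein bottle. The only edge of $G$ is $34$, no point is mobile, and the blocks are $\{3,4\}$ and $\{2,3,4\}$. Each block supports two moves, and any two moves with different supports are compatible. The links in the complex constructed below are therefore $4$-cycles, and its universal cover is the square tiling of the plane.
\end{exmp}

\subsection{Curves and moduli spaces}\label{subsec:curves}

We use the following facts from \cite[Theorem 2.1, Sections 3.3 and 4]{Has}. The variety $\Mb{\cA}$ is smooth and projective of dimension $n-2$. There is a birational reduction morphism $\rho:\Mb{n+1}\to\Mb{\cA}$, which contracts the branches of a curve that carry light sets. Its inverse is defined outside codimension two, so $M$ is connected and $\rho$ is surjective on fundamental groups of real loci.

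A point of $M$ is a tree of real projective lines on which coinciding marked points form light sets and both sides of each node are heavy. We label a node by the block $S$ on the side away from $x_*$. On each component we use a coordinate in which $x_*$, or the node leading towards it, is at $\infty$.

Near a given curve, $M$ is parametrized by the positions of the marked points and nodes on each component, up to coordinate change, and by one smoothing parameter $z_S$ for each node. If the node has position $y$ on the component nearer to $x_*$, the smoothing places a point $x$ of the other component at $y+z_Sx$. Thus changing the sign of $z_S$ reverses the order of the points of $S$.

\subsection{Cube complexes}\label{subsec:cubes}

A finite cube complex is \emph{nonpositively curved} if its vertex links are flag simplicial complexes. The universal cover of each component is then CAT(0). In particular it is contractible, and every finite group acting on it by isometries fixes a point \cite[Chapters II.2 and II.5]{BH}. In a CAT(0) cube complex, two edge paths with the same ends can be made equal by pushing them across squares and deleting backtracks; see \cite[Theorem 4.6]{Sag} and \cite[Section 3.1]{Gen}.

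A \emph{hyperplane} is a class of edges under the equivalence relation generated by being opposite in a square. Two hyperplanes \emph{cross} if they contain adjacent sides of a square. A nonpositively curved complex is \emph{special} in the sense of Haglund and Wise \cite{HW} provided that:
\begin{enumerate}
\item[(H1)] every hyperplane is two-sided and has at most one edge-end at each vertex;
\item[(H2)] if two hyperplanes cross, then their edges span a square at every vertex where both have an edge.
\end{enumerate}
Covers of special complexes are special, and the fundamental group of a compact connected special complex embeds in a finitely generated right-angled Artin group \cite{HW}. Such Artin groups are linear over $\Z$ and residually finite $2$-groups.

\section{A Dual Cube Complex for the Hassett Space}\label{sec:dual}

Until Section~\ref{subsec:presentation}, all moves have their supports in $\cW$. The number $k\ge4$ is as in Theorem~\ref{thm:aspherical}.

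\subsection{Compatible sets of moves}

Let $\cU\subseteq\cW$ consist of elements that pairwise meet, and let $B$ be its set of mobile points. By Lemma~\ref{lem:weights}(1), $B$ contains no edge of $G$.

Form a rooted tree whose internal vertices are a root and the blocks in $\cU$. The children of the root are the maximal blocks in $\cU$ and the remaining points of $[n]\setminus B$. The children of a block $S$ are the maximal blocks of $\cU$ properly contained in $S$ and the remaining points of $S$. For each internal vertex $v$, let $G_v$ be the following graph on its children. Two points are adjacent if they are adjacent in $G$, a block $S$ and a point $j$ are adjacent if $j\in N(S)$, and two blocks are always adjacent.

An \emph{arrangement} of $\cU$ is a decomposition $B=B_-\sqcup B_+$ together with an acyclic orientation of every $G_v$. Given an arrangement, extend each of these orientations to a linear order. This orders $[n]\setminus B$. Placing $B_-$ first and $B_+$ last, each in any order, gives a linear order $u$ on $[n]$ in which every block of $\cU$ is an interval. From $u$ we read off an acyclic orientation $\omega$ of $G$ and a move $(S,\lambda_S)$ for each block $S\in\cU$. Let $\cN$ consist of these moves and the moves $(i,\pm)$ for $i\in B_\pm$.

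\begin{prop}\label{prop:flag}
The pair $(\omega,\cN)$ depends only on the arrangement. This gives a bijection from the arrangements of $\cU$ to the pairs $(\omega,\cN)$ in which $\cN$ is a set of pairwise compatible moves available at $\omega$, with set of supports $\cU$.
\end{prop}

\begin{proof}
Each sign read from $u$ compares a point $j$ with a neighbour in $G$, or with a block $S$ such that $j\in N(S)$. If a point of $B$ is involved, the decomposition of $B$ decides the comparison. Otherwise the two objects lie in distinct children of some $v$. These children are adjacent in $G_v$, by Lemma~\ref{lem:weights}(3) and the definition of $N$. So $(\omega,\cN)$ does not depend on the choices. The moves are available, since $B_-$ and $B_+$ may be ordered freely, and they are compatible because they come from one linear order.

Conversely, let $(\omega,\cN)$ be given. The signs of the moves $(i,\varepsilon)$ decompose $B$. Orient the three kinds of edges of $G_v$ by $\omega$, by the functions $\lambda_S$, and by the signs $\delta$ of (C3). No other arrangement can produce $(\omega,\cN)$.

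Suppose that some $G_v$ has a directed cycle, and take a shortest one. It has no chord. If it consists of blocks, it is a triangle. Otherwise let $i$ be a lightest point on it. Adjacency in $G_v$ persists when a point is replaced by one of at least the same weight, so the two neighbours of $i$ on the cycle are adjacent. Again the cycle is a triangle.

A directed triangle with no block contradicts the acyclicity of $\omega$. One with a single block contradicts the availability of that move, and one with two blocks contradicts (C4). If it has three blocks $S,S',S''$, let $j$ be a heaviest point in their union, say $j\in S''$. Then $j\in N(S)\cap N(S')$ by Lemma~\ref{lem:weights}(3). By (C3), $j$ lies on the same sides of $S$ and $S'$ as $S''$ does, which contradicts (C4). Hence we have an arrangement.

It remains to check that this arrangement returns $(\omega,\cN)$. Let $j\in N(S)$. If $j\in B$, then (C1) says that we recover $\lambda_S(j)$. Otherwise $S$ and $j$ lie in distinct children $c,c'$ of some vertex. Then $\lambda_S(j)=\lambda_c(j)$ by (C2), and this is the direction of the edge $cc'$, by definition or by (C3).

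Finally let $ij$ be an edge of $G$. If $j\in B$, we recover its direction because $(j,\varepsilon)$ is available. If $i$ and $j$ are children of the same vertex, there is nothing to check. In the remaining case, after possibly exchanging $i$ and $j$, some block $S\in\cU$ contains $i$ and not $j$. Then $j\in N(S)$, and availability shows that the direction of $ij$ is given by $\lambda_S(j)$, which we have recovered.
\end{proof}

For $W\in\cU$, the pair $(W\omega,W\cN)$ is read from the order obtained by reversing the interval $W$, or by taking the mobile point $W$ to the opposite end. It therefore comes from another arrangement of $\cU$.

\begin{defn}
The cube complex $X$ has vertices $(\omega,\xi)$, where $\omega$ is an acyclic orientation of $G$ and $\xi\in\F^\cW$. For each $\xi$ and each pair $(\omega,\cN)$ as in Proposition~\ref{prop:flag}, it has a cube $(\omega,\xi,\cN)$ with vertices
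\[
(\eta\omega,\ \xi+\eta),\qquad \eta\in\F^\cU.
\]
The triples $(\eta\omega,\xi+\eta,\eta\cN)$ all name this cube, and its faces are obtained by deleting moves from these triples. Let $X_0\subseteq X$ consist of the cubes for which $B\cup *$ is light.
\end{defn}

The link of $(\omega,\xi)$ is the complex of pairwise compatible sets of moves available at $\omega$. So \emph{$X$ is nonpositively curved}. The group $\Lambda=\F^\cW\times\langle r\rangle$ acts on $X$ and $X_0$: the first factor translates $\xi$ only, and $r$ acts on $\omega$ and $\cN$ only.

For any cube, all subsets of $B\cup*$ with at most three elements are light, because $a_*$ is the largest weight. If $B\cup *$ is heavy, it follows that $|B|\ge k-1$. Hence
\begin{equation}\label{eq:skeleton}
X_0\text{ contains the $(k-2)$-skeleton of }X.
\end{equation}
In particular $X_0$ contains the $2$-skeleton, and $X_0=X$ if $k=\infty$. The passage from $X_0$ to $X$ is analogous to the completion used for symmetric blow-ups in \cite{DJS03}.

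\subsection{Walls and strata}

To each $W\in\cW$ we attach a hypersurface $D_W\subset M$, called a \emph{wall}. For a heavy block $S$, it consists of the curves with a node labelled $S$. For a light edge $ij$ it is the locus $x_i=x_j$, and for a mobile point $i$ it is the locus $x_i=x_*$.

Let $\cU$ be the set of walls through a given curve. By Lemma~\ref{lem:weights}(1), the light edges in $\cU$ are disjoint from each other and from the set $B$ of points at $x_*$. Thus the elements of $\cU$ pairwise meet, and $B\cup*$ is light. The local equations $z_S=0$, $x_i=x_j$ and $1/x_i=0$ are then independent. So the walls are smooth and cross normally.

For each wall, form a double cover of $M$ by cutting two copies of $M$ along it and gluing them crosswise. Let $\widehat M$ be the fibre product over $M$ of these covers and of the double cover that orients the component containing $x_*$. It is a principal $\Lambda$-cover of $M$, possibly disconnected. Away from the walls, a point of $\widehat M$ is an oriented curve together with a vector $\xi\in\F^\cW$, and crossing $D_W$ adds $e_W$ to $\xi$. A \emph{stratum} is a connected component of the set of points of $\widehat M$ that lie over exactly a given set of walls.

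\begin{prop}\label{prop:strata}
There is a $\Lambda$-equivariant bijection $\sigma\mapsto\square_\sigma$ from the strata to the cubes of $X_0$, such that $\overline\tau$ is the union of the strata $\sigma$ with $\square_\sigma\supseteq\square_\tau$. Each $\overline\sigma$ is $(k-4)$-connected, and it is $(k-3)$-connected if $\square_\sigma$ is a vertex.
\end{prop}

\begin{proof}
Fix a pairwise meeting set $\cU$ with $B\cup*$ light. A \emph{corner} is a point of $\widehat M$ lying over exactly the walls in $\cU$, together with a local side of each of them. A corner determines a vector $\xi$. It also orients all components of the curve, by the requirement that $z_S>0$ on the chosen sides. The remaining sides amount to an order on each light edge in $\cU$ and a decomposition $B=B_-\sqcup B_+$.

What is left is the position of the children of $v$ on the corresponding component, for $v$ the root or a heavy block. Each such $v$ has at least two children. For the root this holds because $[n]\setminus B$ is heavy with light complement, so it is neither a point nor a block. The positions $(y_c)$ form a point of an open subset $U_v$ of a real vector space, modulo the free and proper action of the contractible group of increasing affine maps. The set $U_v$ is defined by stability and by the absence of further walls. It is obtained by removing
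\begin{itemize}
\item the hyperplanes $y_c=y_{c'}$, for the edges $cc'$ of $G_v$;
\item the subspaces on which all $y_c$ with $c\in C$ agree, where $C$ is an independent set of $G_v$ with $|C|\ge2$ whose union is heavy.
\end{itemize}
The hyperplanes cut the space into convex regions, one for each acyclic orientation of $G_v$.

A set $C$ as above contains no heavy block and at most one light edge $P$. By Lemma~\ref{lem:weights}(3), its union contains no edge of $G$ other than $P$, and $P\cup j$ is light for every point $j\in C$. By Lemma~\ref{lem:weights}(2), the union has no heavy subset with at most three elements. So it has at least $k$ elements. The subspace of $C$ therefore has codimension $|C|-1\ge k-2\ge2$, and codimension at least $k-1$ if $\cU=\varnothing$. Removing finitely many subspaces of codimension at least $s$ from a convex open set leaves an $(s-2)$-connected set.

Thus the components of the space of corners are indexed by a vector $\xi$ and an arrangement of $\cU$, and they have the stated connectivity. By Proposition~\ref{prop:flag}, they are indexed by the triples $(\omega,\xi,\cN)$. The $2^{|\cU|}$ corners at one point have different vectors $\xi$, so each component maps homeomorphically onto a stratum.

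Consider a corner at which the children of each $v$ have distinct positions. Its pair $(\omega,\cN)$ is read from the order of the marked points on a nearby curve on the chosen sides. By Section~\ref{subsec:curves}, changing the side of $D_W$ replaces the triple by $(W\omega,\xi+e_W,W\cN)$, and reversing the orientation acts by $r$. Moving off $D_W$ to the chosen side deletes the move with support $W$. This proves the bijection and the closure relation.

Finally, distinct faces of $\square_\sigma$ are distinct cubes. So near a point of $\sigma$, a closed stratum $\overline\tau\supseteq\sigma$ is a single face of a coordinate orthant, times a Euclidean space. Hence $\overline\tau$ is a manifold with corners with interior $\tau$, and is homotopy equivalent to $\tau$.
\end{proof}

Let $\widetilde X$ be the universal cover of a component $X'$ of $X$.

\begin{prop}\label{prop:compare}
The group $\Lambda$ is transitive on the components of $X$. If $\Lambda'$ is the stabilizer of $X'$, there is an exact sequence
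\begin{equation}\label{eq:extension}
1\to\pi_1(X')\to\Gamma\to\Lambda'\to1,
\end{equation}
and $\Gamma$ acts on $\widetilde X$, extending the deck action of $\pi_1(X')$ and lifting the action of $\Lambda'$. Moreover $\pi_i(M)=0$ for $2\le i\le k-3$.
\end{prop}

\begin{proof}
Triangulate $M$ so that the walls are subcomplexes, and consider the compact polyhedron
\[
E=\bigcup_\sigma\ \overline\sigma\times\square_\sigma\ \subseteq\ \widehat M\times X_0 .
\]
Both projections are $\Lambda$-equivariant. The fibre of $E\to\widehat M$ over a point of $\sigma$ is $\square_\sigma$. A piecewise linear surjection of compact polyhedra with contractible fibres is a homotopy equivalence \cite{Smale}, so $E\simeq\widehat M$ and $E/\Lambda\simeq M$.

The fibre of $E\to X_0$ over an interior point of $\square_\sigma$ is $\overline\sigma$. Thus $E$ is built, in order of increasing $\dim\square_\sigma$, by attaching $\overline\sigma\times\square_\sigma$ along $\overline\sigma\times\partial\square_\sigma$. All the fibres are connected, and those over vertices are simply connected. By van Kampen's theorem, $E\to X_0$ induces a bijection on components and isomorphisms on their fundamental groups. So does $X_0\to X$, by \eqref{eq:skeleton}. This gives the transitivity and \eqref{eq:extension}. An element of $\Gamma$ is an element of $\Lambda'$ together with a lift to the universal cover $\widetilde E$ of the corresponding component of $E$. Such lifts correspond to lifts to $\widetilde X$, which gives the action.

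Let $\widetilde X_0$ be the preimage of $X_0$ in $\widetilde X$. Filtering $\widetilde E$ by the skeleta of $\widetilde X_0$ gives a spectral sequence converging to $H_*(\widetilde E)$. Its term $E^1_{p,q}$ is a direct sum of groups $H_q(\overline\sigma)$, one for each $p$-cube of $\widetilde X_0$. By Proposition~\ref{prop:strata}, it vanishes when $q>0$ and $p+q\le k-3$. The row $q=0$ computes $H_*(\widetilde X_0)$, which vanishes in degrees $1,\ldots,k-3$ by \eqref{eq:skeleton} and the contractibility of $\widetilde X$. The last claim now follows from the Hurewicz theorem.
\end{proof}

\subsection{The $2$-skeleton and the presentation}\label{subsec:presentation}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
Let $\Lambda$ act on $X\times[-1,1]$, with $r$ negating the second factor. The action on vertices is free, and the orbits are represented by the vertices $(\omega,0,1)$. The edges leaving $(\omega,0,1)$ correspond to the moves available at $\omega$, where $r$ corresponds to the edge in the new direction. The edge of $F$ ends in the orbit of $(W\omega,0,1)$, and its reverse is the edge of $WF$ there. The squares at $(\omega,0,1)$ correspond to the compatible pairs, and their boundaries are the relations (2).

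By Proposition~\ref{prop:compare}, $\Gamma$ acts on the CAT(0) cube complex $\widetilde X\times[-1,1]$, freely on vertices and with the same orbits of cells. In particular $\cJ_\cA$ is connected. Fix a vertex $v_0$ over $\omega_0$. Words in the generators starting at $\omega_0$ correspond bijectively to edge paths starting at $v_0$. Two words give the same endpoint exactly when they are related by (1) and (2), and by Section~\ref{subsec:cubes} they can then be made equal without increasing their lengths. So the morphisms $\omega_0\to\omega_0$ correspond to the vertices in $\Gamma v_0$, that is, to the elements of $\Gamma$. This correspondence respects products.

The maps $\widehat M\leftarrow E\to X$ are also equivariant for $\Lambda\rtimes\Sigma$. Hence the action of $\Gamma$ extends to $\pi_1^\Sigma(M)$, the group of elements of $\Sigma$ equipped with a lift to the universal cover of $M$. An element over $g\in\Sigma$ is determined by the image of $v_0$, which can be any vertex over $g\omega_0$. These vertices correspond to the morphisms $\omega_0\to g\omega_0$. The product is $(g,\gamma)(g',\gamma')=(gg',\gamma\cdot g(\gamma'))$.
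\end{proof}

\subsection{Higher homotopy groups}\label{subsec:higher}

Let $H\subset[n]^*$ be a minimal heavy set with $h\ge4$ elements. Its weight is at most $2$, so its complement is nonempty. Place the points of $H$ on $\R\subset\RP^1$, not all equal. If the complement of $H$ is light, place all of it at $\infty$. Otherwise attach at $\infty$ a fixed stable branch carrying it. All these curves are stable, and dividing by affine maps gives a map
\[
f:\RP^{h-2}\longrightarrow M .
\]

\begin{proof}[Proof of Theorem~\ref{thm:aspherical}]
The vanishing is part of Proposition~\ref{prop:compare}. It shows that (3) implies (1). Also (1) implies (2), since $M$ is finite-dimensional.

Let $H$ and $f$ be as above, and fix $i\in H$. For $j\in H\setminus i$, let $\alpha_j\in H^1(M;\F)$ be dual to the smooth hypersurface $x_i=x_j$. The map $f$ is transverse to this hypersurface, and the preimage is a hyperplane. So $f^*\alpha_j\ne0$. Hence $\pi_1(\RP^{h-2})=\Z/2\Z$ injects into $\Gamma$, and (2) implies (3).

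These $h-1$ hypersurfaces have no common point, because $H$ is heavy. Thus $\prod_j\alpha_j=0$. If $\pi_{h-2}(M)$ vanished, $f$ would extend to $\RP^{h-1}$. Each $\alpha_j$ would pull back to the generator of $H^1(\RP^{h-1};\F)$, whose $(h-1)$-st power is nonzero. This contradiction shows that $\pi_{h-2}(M)\ne0$. Now take $h=k$.
\end{proof}

\section{A Special Cover}\label{sec:special}

The coordinate $\xi$ counts wall crossings modulo $2$, as Mostovoy's even subgroup of $PJ_n$ does \cite{Mos}. We show that repeating this count once, for the hyperplanes of $X$, produces a special complex.

All edges of a hyperplane $H$ of $X$ have the same support $W$. If $H$ contains the edge of the move $F$ at $(\omega,\xi)$, then the move $F_H=\xi F$ depends only on $H$, by the definition of the cubes. Put $F_H(\xi)=\xi F_H$ for every $\xi\in\F^\cW$. The only possible edge of $H$ at $(\omega,\xi)$ is that of $F_H(\xi)$, and the coordinate $\xi_W$ orients the edges of $H$ consistently. So $X$ and its covers satisfy (H1).

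If $U$ clashes with $W$, the coordinate $\xi_U$ is constant on the endpoints of the edges of $H$. Let $Z_H\subseteq\F^\cW$ be the coordinate subcube on which all these coordinates take their constant values.

\begin{lem}\label{lem:linear}
If $H$ and $H'$ cross, then $Z_H\cap Z_{H'}$ is nonempty, and for every $\xi$ in it the moves $F_H(\xi)$ and $F_{H'}(\xi)$ satisfy \textup{(C1)--(C3)}.
\end{lem}

\begin{proof}
The conclusion holds for the vector $\xi$ at a vertex of a square in which they cross. It suffices to show that each condition is preserved by every $U\in\cW$ that clashes with neither support.

In (C1), such a $U$ changes either sign only if $U=i$, and then it changes both. In (C2), let $j\in N(S')\setminus S$. A block containing $S'\cup j$ and not clashing with $S$ contains $S\cup j$, so $U$ changes both $\lambda(j)$ and $\lambda'(j)$ or neither. In (C3), $U$ changes one of the signs involved only if it is a block containing $S\cup S'$, and then it changes them all.
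\end{proof}

Let $Y\to X$ be the finite cover that records, for each hyperplane of $X$, the number of its edges on a path modulo $2$.

\begin{prop}\label{prop:special}
The complex $Y$ is special.
\end{prop}

\begin{proof}
Suppose that two hyperplanes of $Y$ cross at a vertex $v_0$ and that both have edges at a vertex $v_1$. Let $H,H'$ be their images in $X$, and let $\xi_0,\xi_1\in Z_H\cap Z_{H'}$ be the vectors at $v_0,v_1$. We must show that $F_H(\xi_1)$ and $F_{H'}(\xi_1)$ are compatible. By Lemma~\ref{lem:linear}, only (C4) is in question. So assume that the supports are disjoint blocks $S,S'$, and fix $i\in N(S)\cap N(S')$.

Join $v_0$ to $v_1$ by an edge path running alongside the first hyperplane, and by another running alongside the second. Their images $p,p'$ in $X$ use each hyperplane equally often modulo $2$. Every hyperplane used by $p$ equals or crosses $H$, and likewise for $p'$ and $H'$. Therefore
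\begin{equation}\label{eq:odd}
\text{a hyperplane that $p$ uses an odd number of times is $H$ or $H'$, or crosses both.}
\end{equation}

Consider three classes of supports:
\begin{itemize}
\item $\cW_1$ consists of the blocks containing $S\cup S'$ but not $i$, and of $i$ itself if it is mobile;
\item $\cW_2$ consists of the blocks containing $S\cup i$ and disjoint from $S'$;
\item $\cW_3$ consists of the blocks containing $S'\cup i$ and disjoint from $S$.
\end{itemize}
Members of different classes clash. Define $g_U\in\{\pm\}^2$ to be $(-,-)$, $(-,+)$ or $(+,-)$ for $U$ in $\cW_1$, $\cW_2$ or $\cW_3$ respectively, and $(+,+)$ for all other $U$.

For $\xi\in Z_H\cap Z_{H'}$, write $F_H(\xi)=(S,\lambda)$ and $F_{H'}(\xi)=(S',\lambda')$. With $\delta$ as in (C3), put
\[
q(\xi)=\big(\delta\lambda(i),\ \delta\lambda'(i)\big).
\]
Then (C4) fails at $i$ exactly when $q(\xi)=(-,+)$. By Definition~\ref{def:action}, $q(\xi+e_U)=g_U\,q(\xi)$ whenever $U$ clashes with neither $S$ nor $S'$. Extend $q$ to all of $\F^\cW$ by requiring this formula for every $U$. Let $\chi(\xi)\in\F$ be $1$ if $q(\xi)=(-,+)$ and $0$ otherwise. We know that $\chi(\xi_0)=0$, and we need $\chi(\xi_1)=0$.

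Let $K$ be a hyperplane of $X$ with support $U$. The difference $\chi(\xi+e_U)-\chi(\xi)$ depends only on the class of $q(\xi)$ modulo $g_U$, and it vanishes if $g_U$ is trivial. If $g_U$ is nontrivial, that class is constant on $Z_K$, because the other two classes of supports clash with $U$. So the difference has a constant value $\partial K$ on $Z_K$. Now $\chi(\xi_1)-\chi(\xi_0)$ is the sum of $\partial K$ over the edges of $p$, and $\partial H=\partial H'=0$. By \eqref{eq:odd}, it suffices to prove that $\partial K=0$ when $K$ crosses both $H$ and $H'$ and $g_U$ is nontrivial.

In that case the coordinate subcubes $Z_H,Z_{H'},Z_K$ intersect pairwise, so they have a common point. Their intersection is invariant under adding $e_U$. We claim that $\chi$ vanishes on it. Let $\xi$ lie in the intersection, and apply Lemma~\ref{lem:linear} to all three pairs.

If $U\in\cW_1$, then (C1) or (C2) gives $\lambda(i)=\lambda'(i)$, so $\chi(\xi)=0$. Suppose that $U\in\cW_3$. Write $F_K(\xi)=(U,\lambda'')$, and let $\delta''$ be the sign of (C3) for $(S,\lambda)$ and $(U,\lambda'')$. Then $\lambda(i)=\delta''$. If there is a point $j\in N(S)\cap S'$, then $\delta=\lambda(j)=\delta''$. Otherwise there is a point $j\in N(S')\cap S$, and $-\delta=\lambda'(j)=\lambda''(j)=-\delta''$ by (C2). In both cases $\delta\lambda(i)=+$, so $\chi(\xi)=0$. The case $U\in\cW_2$ is symmetric. This proves (H2).
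\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
By Proposition~\ref{prop:compare}, $\Gamma$ acts properly and cocompactly on $\widetilde X$. A finite subgroup fixes a point, so it meets $\pi_1(X')$ trivially and embeds in the elementary abelian group $\Lambda$.

By \eqref{eq:extension}, $\pi_1(X')$ contains $\Phi(\Gamma)$. The fundamental group of a component of $Y$ over $X'$ contains $\Phi(\pi_1(X'))$, and hence contains $\Phi(\Phi(\Gamma))$. Since $\Gamma$ is finitely generated, every iterate $\Phi^j(\Gamma)$ is a normal subgroup whose index is a power of $2$. So $\Phi^2(\Gamma)$ is the fundamental group of a finite cover of a component of $Y$, which is special. It embeds in a right-angled Artin group, and therefore $\bigcap_j\Phi^j(\Gamma)=1$. Linearity over $\Z$ passes to $\Gamma$ by induction of representations.
\end{proof}

\section{Minimal Generating Sets}\label{sec:rank}

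Let $b$ be the number of blocks with at least three elements, $\mu$ the number of mobile points, and $e$ the number of pairs in $[n]$ with light complement. A subset of $[n]$ with at least three elements is light, or a block, or has light complement, and these cases are exclusive. Counting these subsets gives
\begin{equation}\label{eq:count}
d(\cA)=1+b+\mu-e.
\end{equation}
If a pair $\{i,j\}$ has light complement and $l\in[n]$ is a third point, then $a_l+a_*\le1<a_i+a_j$. So $l$ is strictly lighter than both $i$ and $j$. In particular $e\le1$.

\subsection{The lower bound}

Count modulo $2$ the moves supported on each block with at least three elements and on each mobile point. If $e=0$, count the move $r$ as well. By Theorem~\ref{thm:presentation} this defines a homomorphism $\Gamma\to\F^{d(\cA)}$. Each counted support occurs in some available move. So the homomorphism is onto if the uncounted moves connect all objects of $\cJ_\cA$.

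Join two linear orders by a shortest sequence of adjacent transpositions. If $e=1$, first apply $r$ if necessary, so that the orders agree on the pair with light complement. That pair is then never transposed. All other edges of $G$ are blocks, so each transposition either preserves the orientation of $G$ or is an uncounted move. Hence $\Gamma$ needs at least $d(\cA)$ generators.

\subsection{Loops in the universal curve}

We prove the upper bound by induction on $n$. For $n=3$, the space $M$ is a circle and $d(\cA)=1$. Let $n\ge4$, let $m\in[n]$ be a lightest point, and put $V=[n]\setminus m$. If $V$ is light, then so is every proper subset of $[n]$, and we have $M=\RP^{n-2}$ and $d(\cA)=1$. So assume that $V$ is heavy.

Then either $m$ is mobile or $V$ is a block, and not both. Let $D$ be the corresponding wall $D_m$ or $D_V$. It is the real Hassett space for the weight vector $\cA'$ on $V\cup*$ obtained by replacing $a_*$ with $\min(1,a_*+a_m)$. The blocks of $\cA'$ with at least three elements are those of $\cA$ properly contained in $V$. Its mobile points are the $i\in V$ with $\{i,m,*\}$ light. The number $e$ is unchanged. So by \eqref{eq:count},
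\begin{equation}\label{eq:difference}
d(\cA)-d(\cA')=b_m+\mu_m+1,
\end{equation}
where $b_m$ counts the blocks with at least three elements that contain $m$, and $\mu_m$ counts the mobile points $i\in V$ with $\{i,m,*\}$ heavy.

Forgetting $m$ exhibits $\Mb{n+1}(\R)$ as the universal curve over $\Mb{n}(\R)$. Its fibres are trees of circles, and $\rho$ maps the section $x_*$ into $D$. Take the base point in $D$, and let $\Gamma'\subseteq\Gamma$ be a subgroup containing the image of $\pi_1(D)$. Call a loop in a fibre, based at $x_*$, \emph{good} if its image under $\rho$, joined to the base point by a path in $D$, lies in $\Gamma'$. This does not depend on the path, and it is invariant under deformation of the fibre and the loop. A fibre is \emph{trivalent} if each of its circles has exactly three special points, that is, marked points or nodes.

\begin{lem}\label{lem:fibres}
If all loops in trivalent fibres are good, then $\Gamma'=\Gamma$.
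\end{lem}

\begin{proof}
Each fibre is a deformation retract of a neighbourhood, which contains the preimage of a small ball. Cut a loop in $\Mb{n+1}(\R)$ into pieces lying over such balls, and join the ends of the pieces to the section inside their fibres. This shows that $\pi_1(\Mb{n+1}(\R))$ is generated by the section and by loops in fibres. The family is trivial over each cell of curves of a fixed topological type, and the closure of each cell contains a trivalent curve. So every loop in a fibre can be deformed into a trivalent fibre, keeping its base point on the section. Finally, $\rho$ is surjective on fundamental groups.
\end{proof}

Let $A_1,\ldots,A_s$ be disjoint nonempty subsets of $V$, with $s\ge2$. Take a fibre containing a circle with special points $q,p_1,\ldots,p_s$ in cyclic order, where $p_j$ leads to exactly the marked points in $A_j$. Suppose that $x_*$ is joined to $q$ by an embedded path, possibly constant, which on each circle that it traverses is an arc with no special point in its interior. Let $\gamma(A_1,\ldots,A_s)$ be the loop that follows this path, runs around the circle and returns. In a trivalent fibre such paths exist for all circles, and the resulting loops $\gamma(A_1,A_2)$ generate its fundamental group. They are versions of the normal generators in \cite{EHKR}.

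Whether $\gamma(A_1,\ldots,A_s)$ is good depends only on the sequence of sets, up to reversal. To see this, smooth each node in the interior of the path, choosing the sign of the smoothing for which the path survives. If the path is not constant, it now lies on one circle, and we gather the other special points of that circle onto a single branch. The remaining data vary in a connected family.

Now let $1<j<s$, and let $p_1,\ldots,p_j$ collide and form a new circle. The loop becomes a product of two loops, which gives the \emph{splitting rule}: if two of
\[
\gamma(A_1,\ldots,A_s),\qquad \gamma(A_1,\ldots,A_j),\qquad \gamma(A_1\cup\cdots\cup A_j,A_{j+1},\ldots,A_s)
\]
are good, so is the third. By reversal, the same holds for final segments.

\subsection{The upper bound}

A word $u$ in distinct letters of $V$ stands for a sequence of singletons, and $[u]$ denotes its set of letters. We write $\gamma\sim\gamma'$ if both loops are good or neither is. Call $S\subseteq V$ \emph{large} if $(V\setminus S)\cup*$ is light, and \emph{small} otherwise. Subsets of small sets are small.

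\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\Gamma'$ be generated by the image of $\pi_1(D)$ and the following loops:
\begin{enumerate}
\item[(a)] $\gamma(u)$ for one ordering $u$ of each $S\subseteq V$ such that $|S|\ge2$ and $S\cup m$ is a block;
\item[(b)] $\gamma(V\setminus i,\,i)$ for each mobile $i\in V$ with $\{i,m,*\}$ heavy;
\item[(c)] $\gamma(u)$ for one ordering $u$ of $V$.
\end{enumerate}
By induction and \eqref{eq:difference}, $\Gamma'$ is generated by $d(\cA)$ elements. We show that $\Gamma'=\Gamma$.

\emph{Step 1: $\gamma(u)$ is good for every ordering $u$ of a small set $S$ with $|S|\ge2$.}
If $S\cup m$ is light, $\rho$ contracts the circle. Otherwise $S\cup m$ is a block, and one ordering is good by (a). For $|S|=2$ this suffices, by reversal. For $|S|\ge3$, induction on $|S|$ and the splitting rule give $\gamma(vj)\sim\gamma([v],j)$ and $\gamma(jv)\sim\gamma(j,[v])$. So we may permute the first $|S|-1$ letters, or the last $|S|-1$ letters. These operations connect all orderings.

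\emph{Step 2: if $S\ne V$ is large and nonempty and $w$ orders $B=V\setminus S$, then $\gamma(S,w)$ is good.}
Put $H=B\cup\{m,*\}$. If $H$ is light, $\rho$ contracts the circle. If $H$ is heavy and $|B|=1$, the loop is in (b). Otherwise $H$ has at least four elements, and it is a minimal heavy set because $H\setminus m$ is light and $m$ is lightest. The image of the loop then lies in a projective space $\RP^{|B|}$ as in Section~\ref{subsec:higher}. The fundamental group of that space is generated by a loop in the hyperplane $x_m=x_*$, which lies in $D$.

By the splitting rule, it follows that
\begin{equation}\label{eq:rotate}
\gamma(vw)\sim\gamma(v)\sim\gamma(wv)
\end{equation}
whenever $vw$ orders $V$ and $[v]$ is large with at least two elements.

\emph{Step 3: $\gamma(u)$ is good for every ordering $u$ of $V$.}
By (c), it suffices to compare two orderings $v\,ij\,w$ and $v\,ji\,w$. If $[vij]$ is small, both loops are equivalent to $\gamma([vij],w)$ by Step 1. Otherwise \eqref{eq:rotate} lets us replace the orderings by $wv\,ij$ and $wv\,ji$. If $\{i,j\}$ is small, both loops are now equivalent to $\gamma(wv,\{i,j\})$ by Step 1. If $\{i,j\}$ is large, both are equivalent to $\gamma(ij)$ by \eqref{eq:rotate}.

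By Steps 1 and 3 and \eqref{eq:rotate}, $\gamma(u)$ is good for every word $u$ of length at least two. At most two applications of the splitting rule then show that each $\gamma(A_1,A_2)$ is good. Lemma~\ref{lem:fibres} completes the proof.
\end{proof}

\section{The Pure Weighted Cactus Groups}\label{sec:pure}

Let $\cA=\cA(a)$ with $3\le a\le n-1$. Then $G$ has no edges and no point is mobile. The blocks are the proper subsets of $[n]$ with more than $a$ elements, and $r$ behaves like a move supported on $[n]$. We write disjoint unions by juxtaposition. Theorem~\ref{thm:presentation} gives a generator $t_{L,S,R}$ of $PJ_n^a$ for each decomposition $[n]=LSR$ with $|S|>a$, where $L$ and $R$ may be empty. The relations say that these generators have square $1$ and that
\begin{align}
t_{L,ASB,R}\;t_{LA,S,BR}\;t_{L,ASB,R}&=t_{LB,S,AR},\label{eq:nested}\\
[\,t_{L,S,QTR}\,,\ t_{LSQ,T,R}\,]&=1.\label{eq:disjoint}
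\end{align}
In particular $PJ_n^a$ is a right-angled mock reflection group in the sense of Scott \cite{Sco}.

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Put $t_S=t_{\varnothing,S,[n]\setminus S}$. By \eqref{eq:nested},
\begin{equation}\label{eq:eliminate}
t_{L,S,R}=t_{LS}\,t_S\,t_{LS}.
\end{equation}
In these terms, the case $L=\varnothing$ of \eqref{eq:nested} says that
\begin{equation}\label{eq:beta}
t_S\ \text{ commutes with }\ \beta(A,B):=t_{SA}\,t_{SAB}\,t_{SB}.
\end{equation}
So relation (3) of the theorem holds in $PJ_n^a$. Relation (2) is the case $L=Q=\varnothing$ of \eqref{eq:disjoint}, and conjugating it by $t_{ST}$ exchanges the roles of $S$ and $T$.

Conversely, assume (1)--(3) and define $t_{L,S,R}$ by \eqref{eq:eliminate}. We prove \eqref{eq:beta} by descending induction on $|S|$, and for fixed $S$ by induction on $|AB|$. It is trivial if $A$ or $B$ is empty, and $\beta(B,A)=\beta(A,B)^{-1}$. So it suffices to treat $\beta(jB,C)$, where $j=\min(jBC)$ and $C\ne\varnothing$. For $B=\varnothing$ this is (3). For $B\ne\varnothing$, the statement \eqref{eq:beta} for the larger set $SB$ is the identity
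\[
\beta(B,j)\,\beta(j,BC)=\beta(jB,C)\,\beta(C,B).
\]
The element $t_S$ commutes with the first and last factors by induction, and with the second by (3). Hence it commutes with the third.

This proves \eqref{eq:nested} for $L=\varnothing$, and conjugation by $t_{LASB}$ reduces the general case to this one. By \eqref{eq:eliminate}, it suffices to prove \eqref{eq:disjoint} for $L=\varnothing$. Now \eqref{eq:nested} gives
\[
t_{SQ,T,R}=t_{S,QT,R}\;t_{S,T,QR}\;t_{S,QT,R},
\]
and each factor commutes with $t_S$ by (2). Thus (1)--(3) present $PJ_n^a$.

The abelianization is an $\F$-vector space with basis $(t_S)$, so no smaller generating set exists. Let $\mathsf F$ be the free group on the $t_S$. All our relators lie in $\Phi(\mathsf F)$. The vector space $\Phi(\mathsf F)/[\Phi(\mathsf F),\mathsf F]\,\Phi(\Phi(\mathsf F))$ has a basis consisting of the squares of the generators and one commutator for each pair of generators. In it, the relators become
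\[
t_S^2,\qquad [t_S,t_T],\qquad [t_S,t_U]+[t_S,t_{U\setminus j}]+[t_S,t_{S\cup j}].
\]
These are linearly independent, as one sees by ordering the last family by $|U|$. By Hopf's formula, $\dim H_2(PJ_n^a;\F)$ equals the number of our relators. Every presentation has at least $\dim H_2(PJ_n^a;\F)$ relators.
\end{proof}

\begin{rmk}\label{rmk:LL}
The last part of Theorem~\ref{thm:presentation} gives $J_n^a=PJ_n^a\rtimes S_n$, with $S_n$ permuting the indices. Let $w_{p,q}\in S_n$ reverse the interval $[p,q]$. Put $s_{i,i+1}=w_{i,i+1}$, and for $q-p\ge a$ put
\[
s_{p,q}=t_{[1,p-1],[p,q],[q+1,n]}\;w_{p,q}.
\]
Up to the action of $S_n$, every generator $t_{L,S,R}$ and every relation among these generators is indexed by intervals. So $J_n^a$ is presented by the relations for intervals, the Coxeter relations of $S_n$, and the relations saying that each interval generator commutes with the adjacent transpositions that fix its index. Written in terms of the $s_{p,q}$, these are the cactus and braid relations of \cite[Theorem 1.1]{LL}.
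\end{rmk}

\end{document}
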